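\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\dd{{\mathrm d}}
\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\BH{\mathbb{H}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\CD{\mathcal{D}}
\newcommand\CN{\mathcal{N}}
\newcommand\CO{\mathcal{O}}
\newcommand\bi{\mathbf{i}}
\newcommand\bu{\mathbf{u}}
\newcommand\RSO{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[Minimal surfaces in Dancer's manifolds]{Uniqueness and non-uniqueness of compact minimal surfaces in Dancer's manifolds}
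\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns compact minimal surfaces in the ALF gravitational instantons of type $D_1$. Up to scaling, these are the hyper-K\"ahler manifolds $M_\zeta$, $\zeta\geq0$, found by Dancer \cite{D1,D2}; see \cite{CC} for the classification. The member $M_0$ is the simply connected Atiyah--Hitchin manifold. Tsai and Wang \cite[Theorem 3.7]{TW} proved that its core sphere is its only compact minimal surface, which settled a conjecture from \cite{MW}. In their fifth closing remark they noted that the sphere survives for small $\zeta$ and stays \emph{locally} unique, and they raised the question of \emph{global} uniqueness in Dancer's family. We show that the answer depends on $\zeta$. In the normalization of section \ref{sec_dancer}:
\begin{itemize}
\item For all small $\zeta$, the minimal sphere is the only compact minimal surface in $M_\zeta$. Up to a constant factor, it is even the only compactly supported stationary $2$-varifold. It is also calibrated (Theorem \ref{thm_unique} and Corollary \ref{cor_cal}).
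\item For every $\zeta$, the generator of $H_2(M_\zeta;\BZ)$ is represented by an embedded minimal sphere (Theorem \ref{thm_sphere}).
\item For every $\zeta\geq17/4$, uniqueness fails: $M_\zeta$ also contains an embedded minimal $\BR\mathbb{P}^2$, of smaller area than the sphere (Theorem \ref{thm_rp2}).
\end{itemize}

The closest earlier work, besides \cite{TW}, is the following. Local uniqueness of strongly stable minimal submanifolds is due to Tsai and Wang \cite{TW2}, and was extended to integral varifolds by Lotay and Schulze \cite{LS}. Foscolo \cite{Fo} and Zhu \cite{Zhu} transplanted the Atiyah--Hitchin sphere to K3 surfaces and to ALF spaces of type $D_k$, $k\geq2$. For the Gibbons--Hawking metrics, Trinca \cite{Tr} proved global uniqueness when there are two centers, and Foscolo and Trinca \cite{FT} found non-holomorphic minimal spheres when there are four. The global uniqueness theorems in \cite{TW,Tr} rest on explicit forms of the metrics. Here we work with Nahm's equations instead. They yield a barrier at infinity that is uniform in $\zeta$, and the area bound behind the constant $17/4$.

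\section{Dancer's manifolds}\label{sec_dancer}

Identify $\mathfrak{so}(3)$ with $(\BR^3,\times)$, and let $e_1,e_2,e_3$ be the standard basis. Consider quadruples $T=(T_0,T_1,T_2,T_3)$ of $\BR^3$-valued functions of $t\in(0,1]$ such that $T_0$ and $T_j-e_j/t$, $j=1,2,3$, are smooth on $[0,1]$. Nahm's equations are
\begin{align}
\dot T_1+T_0\times T_1+T_2\times T_3=0 \label{nahm}
\end{align}
and its cyclic permutations in $(1,2,3)$. A gauge transformation $g:[0,1]\to\RSO(3)$ acts by conjugating the operators
\[
\nabla_0=\frac{\dd}{\dd t}+T_0\times\,,\qquad \nabla_j=T_j\times\,.
\]
Fix a unit vector $n$. Let $\CN$ be the space of solutions modulo the gauge transformations with $g(0)=1$ and $g(1)n=n$, and put
\[
\nu(T)=\big(\ip{T_j(1)}{n}\big)_{j=1,2,3}\,,\qquad M_\zeta=\nu^{-1}(\zeta,0,0)\subset\CN\,.
\]
We use the following results of Dancer \cite{D1,D2}; a summary of the construction is in \cite[section III]{Ho}. His interval has length $3$, which only rescales the metric and the parameter.

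\begin{itemize}
\item[(D1)] $\CN$ is the quotient of a hyper-K\"ahler $8$-manifold by a free circle action with hyper-K\"ahler moment map $\nu$. Hence $\nu:\CN\to\BR^3$ is a submersion. The norm $\|Y\|^2=\int_0^1\sum_{a=0}^3|Y_a|^2\,\dd t$ induces a smooth family of complete hyper-K\"ahler metrics on its fibers.

\item[(D2)] $\RSO(3)$ acts on $\CN$ by rotating the triple $(T_1,T_2,T_3)$, and then restoring the residues by a gauge transformation with $g(1)=1$. This action rotates $\nu$, maps fibers isometrically to fibers, and rotates the K\"ahler forms $\omega_1,\omega_2,\omega_3$.

\item[(D3)] $M_0$ is the simply connected Atiyah--Hitchin manifold, with its usual $\RSO(3)$-action.

\item[(D4)] After a rotation and a gauge transformation, every solution has the \emph{normal form} $T_0=0$, $T_j=f_je_j$, where
\[
f_1=\frac{D\cn(Dt,k)}{\sn(Dt,k)}\,,\qquad f_2=\frac{D\dn(Dt,k)}{\sn(Dt,k)}\,,\qquad f_3=\frac{D}{\sn(Dt,k)}\,,
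\]
with $0\leq k\leq1$ and $0\leq D<2K(k)$. For $D=0$ this means $f_j=1/t$.
\end{itemize}

The gauge transformation in (D4) replaces $n$ by $g(1)n$. So whenever the normal form is used, $n=(n_1,n_2,n_3)$ is some unit vector, and at a point of $M_\zeta$ it satisfies
\begin{align}
\sum_j f_j(1)^2n_j^2=\zeta^2\,. \label{ellipsoid}
\end{align}
The functions $f_j$ obey $\dot f_1=-f_2f_3$ and its cyclic permutations, as well as
\begin{align}
|f_1|\leq f_2\leq f_3\,,\qquad f_3^2=f_1^2+D^2\,,\qquad f_3\geq\max\{D,1/t\}\,. \label{fbasic}
\end{align}
In particular, \eqref{ellipsoid} gives
\begin{align}
|f_1(1)|\leq|\zeta|\qquad\text{and}\qquad D\,|n_3|\leq|\zeta|\,. \label{nbound}
\end{align}

\subsection{Tangent vectors}

Let $\bi_0=1,\bi_1,\bi_2,\bi_3$ be the standard basis of $\BH$. Write a variation of $T$ as $Y=\sum_aY_a\bi_a$, a function with values in $\BR^3\otimes\BH$. The tangent space of $M_\zeta$ consists of the \emph{horizontal} variations, which are the smooth solutions of
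\begin{align}
\CD Y:=\sum_{a=0}^3(\nabla_aY)\,\bar\bi_a=0\,,\qquad \ip{Y(1)}{n}=0\in\BH\,. \label{horizontal}
\end{align}
The imaginary parts of \eqref{horizontal} linearize \eqref{nahm} and the condition on $\nu$. The real parts say that $Y$ is orthogonal to the gauge orbit. The complex structures act by left multiplication.

In the normal form, write $Y=\sum_{l=1}^3e_l\otimes y_l\bi_l$ with $\BH$-valued functions $y_l$. Then \eqref{horizontal} becomes
\begin{align}
&\dot y_1=-f_2y_3-f_3y_2\quad\text{and its cyclic permutations}\,, \label{lin}\\
&n_1\,y_1(1)\,\bi_1+n_2\,y_2(1)\,\bi_2+n_3\,y_3(1)\,\bi_3=0\,. \label{bc}
\end{align}
The system \eqref{lin} has a regular singular point at $t=0$, with exponents $-2,1,1$. Its square-integrable solutions form a quaternionic plane; they are smooth and vanish at $t=0$. Note also that, by \eqref{lin}, the three functions $f_ly_l$ have the same derivative.

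\subsection{The circle action}

The rotations of $(T_2,T_3)$ define an isometric circle action on $M_\zeta$. Let $X$ be its generator, of period $2\pi$, and let $\iota$ be the rotation by $\pi$.

\begin{lem}\label{lem_circle}
The circle action has the following properties.
\begin{enumerate}
\item The fixed set of $\iota$ is the disjoint union of two properly embedded oriented surfaces $P_+$ and $P_-$. The action is free on their complement.
\item There are exactly two fixed points, $p_\pm\in P_\pm$. At each of them the weights have absolute values $1$ and $2$.
\item There is a function $\mu$ with $|\dd\mu|=|X|$ and $\mu(p_-)-\mu(p_+)=2\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
Use a gauge transformation with $g(1)=1$, and $g(0)$ unrestricted, to make $T_0=0$. By uniqueness for \eqref{nahm}, a point of $M_\zeta$ is determined by $(T_j(1))_j$ up to rotation about $n$. Write $T_j(1)=\zeta\delta_{1j}\,n+z_j$ with $z_j\in n^\perp\cong\BC$. The circle acts on $(z_1,\,z_2+iz_3,\,z_2-iz_3)$ with weights $(0,1,-1)$, and this triple is taken modulo a common phase. Its last two entries cannot both vanish, since then $T_2\equiv0$. Therefore a point has non-trivial stabilizer exactly when $z_1=0$, and it is then fixed by $\iota$. The stabilizer is larger than $\{1,\iota\}$ only if one of $z_2\pm iz_3$ also vanishes, and in that case it is the whole circle.

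The conditions $T_1\parallel n$ and $T_2,T_3\perp n$ are preserved by \eqref{nahm}. So if $z_1=0$, the residue of $T_1$ is $\pm n$. The sign is locally constant, and defines $P_\pm$. Since $\iota$ preserves $\omega_1$ and reverses $\omega_2+i\omega_3$, its fixed set is a complex curve. This proves (1). It also shows that the weights at an isolated fixed point have absolute values $1$ and $2$.

At a fixed point in $P_\pm$, the vectors $T_2(1)$ and $T_3(1)$ are orthogonal and of equal length. This is again preserved by \eqref{nahm}, and solving the equations gives
\[
T_1=\pm h\,n\,,\qquad |T_2|^2=|T_3|^2=-\dot h\,,\qquad h=\sqrt\lambda\cot(\sqrt\lambda\,t)
\]
with $\lambda\in(-\infty,\pi^2)$ and $h(1)=\pm\zeta$. The map $\lambda\mapsto\sqrt\lambda\cot\sqrt\lambda$ is a bijection from $(-\infty,\pi^2)$ to $\BR$, so (2) follows.

For (3), take the usual moment map
\[
\mu=\frac12\int_0^1\Big(|T_2|^2+|T_3|^2-\frac2{t^2}\Big)\,\dd t\,.
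\]
The vector $X$ is represented by $-T_3\bi_2+T_2\bi_3+\sum_a(\nabla_a\psi)\bi_a$ for some $\BR^3$-valued $\psi$ with $\psi(1)=0$. The last sum pairs to zero with every horizontal vector, because horizontal vectors vanish at $t=0$. Hence $\ip{X}{\bi_1Y}=\int\ip{T_2}{Y_2}+\ip{T_3}{Y_3}=\dd\mu(Y)$. Finally, $\mu(p_\pm)=1-h(1)=1\mp\zeta$.
\end{proof}

\section{Two-convexity and global uniqueness}

As in \cite{TW}, a function is \emph{two-convex} at a point if the trace $\tr_L$ of its Hessian is positive on every tangent $2$-plane $L$. The barrier of \cite{TW} can be perturbed on any compact set. This alone does not exclude minimal surfaces that escape to infinity as $\zeta\to0$, so we begin with the end of $M_\zeta$.

\subsection{Estimates on the tangent vectors}

Fix $Z>0$, and consider a point of $M_\zeta$, $|\zeta|\leq Z$, in normal form. In this subsection and the next, the constants $C$ and the meaning of ``$D$ large'' depend only on $Z$.

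Put $f_\pm=f_2\pm f_1\geq0$, so that $\dot f_\pm=\mp f_3f_\pm$. We have $tf_+\to2$ as $t\to0$. By \eqref{fbasic}, the logarithmic derivative $1/t-f_3$ of $tf_+$ is non-positive, and is at most $-D/2$ for $t\geq2/D$. By \eqref{nbound}, $f_-(1)=f_+(1)-2f_1(1)\leq2+2Z$. It follows that
\begin{align}
tf_+\leq2\min\{1,e^{1-Dt/2}\}\qquad\text{and}\qquad f_-\leq Ce^{-D(1-t)}\,. \label{fpm}
\end{align}
In particular,
\begin{align}
|f_1|+f_2+|f_3-D|\leq Ce^{-D/6}\qquad\text{on }[\tfrac13,\tfrac23]\,. \label{fmid}
\end{align}
For a horizontal vector $Y$, define $q=q(Y)\in\BH$ by
\begin{align}
Dq=f_3y_3-\tfrac12(f_1y_1+f_2y_2)\,. \label{defq}
\end{align}
The right hand side does not depend on $t$.

\begin{lem}\label{lem_est}
If $D$ is large, every horizontal vector satisfies
\[
|y_3|\leq3|q|\qquad\text{and}\qquad |y_1|+|y_2|\leq C\big(e^{-Dt/2}+D^{-1}\big)|q|
\]
on $[0,1]$, and $|y_3-q|\leq C|q|/D$ on $[\frac13,\frac23]$. The map $Y\mapsto q$ is a conformal linear isomorphism from the tangent space onto $\BH$.
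\end{lem}

\begin{proof}
Let $y_\pm=y_2\pm y_1$, $v(t)=\int_0^ty_3$ and $S=\sup|y_3|$. By \eqref{lin},
\[
\dot y_+=-f_3y_+-f_+y_3\,,\qquad \dot y_-=f_3y_-+f_-y_3\,.
\]
The first equation says that $y_+/f_+$ has derivative $-y_3$. Thus $y_+=-f_+v$, and $|y_+|\leq CSe^{-Dt/2}$ by \eqref{fpm}. The boundary condition \eqref{bc} reads
\[
y_+(n_2\bi_2+n_1\bi_1)+y_-(n_2\bi_2-n_1\bi_1)+2n_3\,y_3\bi_3=0\qquad\text{at }t=1\,.
\]
Since $|n_3|\leq Z/D$, it gives $|y_-(1)|\leq CS/D$. Solving the second equation backwards from $t=1$, and using $f_3>0$, we get
\[
|y_-(t)|\leq|y_-(1)|+S\int_t^1f_-\leq CS/D\,.
\]

Now \eqref{defq} can be written as
\[
\dot v+\frac{f_+^2}{4f_3}\,v=\frac{Dq+\frac14f_-y_-}{f_3}\,.
\]
The right hand side is bounded by $R=|q|+CS/D^2$. By \eqref{fbasic} and \eqref{fpm}, the coefficient of $v$ lies between $0$ and $1/t$. Hence $|v|\leq Rt$, and then $S=\sup|\dot v|\leq2R$. For large $D$ this gives $S\leq3|q|$, and the bounds on $[0,1]$ follow. The bound on $y_3-q$ comes from \eqref{fmid} and \eqref{defq}.

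The map $Y\mapsto q$ is therefore injective. It commutes with left multiplication by unit quaternions, which is isometric and transitive on the unit spheres of both sides. So it is conformal.
\end{proof}

\subsection{Two-convexity at infinity}

Fix a smooth function $w\geq0$, supported in $(\frac13,\frac23)$, with $\int w=1$. Define a smooth $\RSO(3)$-invariant function on $\CN$ by
\[
F=\frac12\int_0^1w\,\big(|T_1|^2+|T_2|^2+|T_3|^2\big)\,\dd t\,.
\]

\begin{prop}\label{prop_infty}
For every $Z>0$, the function $F$ is proper on $\bigcup_{|\zeta|\leq Z}M_\zeta$. Moreover, there is a constant $F_0$ such that, for all $|\zeta|\leq Z$, the restriction of $F$ to $M_\zeta$ is two-convex and has no critical point on $\{F\geq F_0\}$.
\end{prop}

\begin{proof}
If $D$ is bounded and $|\zeta|\leq Z$, then $f_3(1)=D/\sn(D,k)$ is bounded by \eqref{fbasic} and \eqref{nbound}. This confines $(k,D)$ to a compact subset of the domain in (D4). The remaining parameters, a rotation and a unit vector, range over a compact set. Since $F\geq D^2/2$, the function $F$ is proper. It also follows that $D$ is large wherever $F$ is large. So we work at a point where $D$ is large, with a horizontal vector $Y$ such that $|q|=1$.

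By Lemma \ref{lem_est} and \eqref{fmid},
\[
\dd F(Y)=\int w\sum_lf_l\re y_l=D\re q+\CO(1)\,,
\]
so the point is not critical. We claim that
\begin{align}
\Hess F(Y,Y)=|\im(q\,\bi_3)|^2+\CO(D^{-1})\,. \label{hessF}
\end{align}
For orthonormal $q,q'\in\BH$ one has $|\im(q\,\bi_3)|^2+|\im(q'\bi_3)|^2\geq1$. Since $Y\mapsto q$ is conformal, \eqref{hessF} implies two-convexity.

The space of solutions with a given value of $\nu$ lies in a flat affine space, and $M_\zeta$ is the base of a Riemannian submersion from it. Hence
\begin{align}
\Hess F(Y,Y)=\int_0^1w\sum_{j=1}^3|Y_j|^2+\int_0^1w\sum_{j=1}^3\ip{T_j}{A_j}\,, \label{hess2}
\end{align}
where $A=\sum_aA_a\bi_a$ is the second fundamental form of the space of solutions, evaluated on $(Y,Y)$. The first integral is $\int w\sum_l|\im(y_l\bi_l)|^2$, which equals $|\im(q\,\bi_3)|^2+\CO(D^{-1})$ by Lemma \ref{lem_est}. It remains to bound the second one.

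The vector $A$ is orthogonal to the horizontal vectors and to the gauge orbit. Combining the latter property with the second derivatives of \eqref{nahm} and of $\nu$ gives
\begin{align}
\CD A=-B\,,\qquad\ip{A(1)}{n}=0\,, \label{eqA}
\end{align}
where $B=2\sum_{\text{cyclic}}(Y_0\times Y_1+Y_2\times Y_3)\,\bi_1$. Denote $e_l$-components by an upper index. Since $B^3$ is bilinear in $y_1$ and $y_2$, and similarly for $B^1$ and $B^2$, Lemma \ref{lem_est} yields
\begin{align}
\int_0^1|B|\,\dd t\leq\frac CD\qquad\text{and}\qquad\int_0^1t\,|B^3|\,\dd t\leq\frac C{D^2}\,. \label{Bbound}
\end{align}

Consider the $H^1$ functions $\phi:[0,1]\to\BR^3\otimes\BH$ with $\phi(0)=0$ and $\phi(1)\in n\otimes\BH$. On this space the quadratic form $\int\sum_a|\nabla_a\phi|^2$ is coercive, and it is bounded by Hardy's inequality. So the space contains a solution of
\[
-\sum_a\nabla_a\nabla_a\phi=B\,,\qquad\ip{\dot\phi(1)}{n}=0\,.
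\]
Put $A'=\sum_a(\nabla_a\phi)\bi_a\in L^2$. Nahm's equations give $\CD A'=\sum_a\nabla_a\nabla_a\phi$, so $A'$ satisfies \eqref{eqA}. Integration by parts shows that $A'$ is orthogonal to the horizontal vectors. Thus $A-A'$ is a square-integrable solution of \eqref{horizontal} which is orthogonal to all of them, and
\begin{align}
A=A'=\dot\phi+\sum_jf_j\,(e_j\times\phi)\,\bi_j\,. \label{Aphi}
\end{align}

The energy identity gives $\sup|\phi|^2\leq\int|\dot\phi|^2\leq\sup|\phi|\int|B|$. By \eqref{Bbound}, $\sup|\phi|\leq C/D$. The third component is smaller still. It satisfies
\[
-\ddot\phi^3+(f_1^2+f_2^2)\,\phi^3=B^3\,,\qquad\phi^3(0)=0\,,\qquad|\phi^3(1)|=|n_3|\,|\phi(1)|\leq\frac C{D^2}\,.
\]
The maximum principle, applied to each real component, and \eqref{Bbound} give
\[
|\phi^3(t)|\leq|\phi^3(1)|+\int_0^1\min\{t,t'\}\,|B^3(t')|\,\dd t'\leq\frac C{D^2}\,.
\]
By \eqref{Aphi}, $\sum_j\ip{T_j}{A_j}$ is a signed sum of real components of the terms $f_l\dot\phi^l$ and $f_lf_j\phi$, with $j\neq l$. Integrate the former by parts against $w$. By \eqref{fmid}, the functions $f_1$, $f_2$, $\dot f_l$ and $f_lf_j$ ($j\neq l$) are bounded by $C$ on the support of $w$. So the second integral in \eqref{hess2} is bounded by $C(D\sup|\phi^3|+\sup|\phi|)\leq C/D$. This proves \eqref{hessF}.
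\end{proof}

We record two consequences. First, Ehresmann's theorem applies to the compact manifolds with boundary $M_\zeta\cap\{F\leq F_0\}$. Hence every $M_\zeta$ is diffeomorphic to $M_0$, and is homotopy equivalent to $S^2$.

Second, let $\eta$ be a smooth convex function with $\eta=0$ on $(-\infty,F_0]$ and $\eta'>0$ on $(F_0,\infty)$, and put
\begin{align}
E=\eta\circ F\,. \label{defE}
\end{align}
Then $\tr_L\Hess E\geq0$ for all $2$-planes $L$ in $M_\zeta$, with strict inequality on $\{F>F_0\}$.

\subsection{Two-convexity on compact sets}

We recall what is needed about $M_0$. It is a plane bundle over a minimal sphere $\Sigma$ of radius $m$, with metric $\dd r^2+a^2(\sigma^1)^2+b^2(\sigma^2)^2+c^2(\sigma^3)^2$. Here $r$ is the distance to $\Sigma$, and its level sets are the $\RSO(3)$-orbits. The Jacobi operator of $\Sigma$ is positive \cite[Proposition 5.5]{MW}. The eigenvalues of $\Hess(r^2/2)$ are
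\[
\lambda_0=1\,,\qquad\lambda_1=\frac{ra'}a\,,\qquad\lambda_2=\frac{rb'}b\,,\qquad\lambda_3=\frac{rc'}c\,,
\]
and the first two eigenvectors span the tangent plane of the fiber. By \cite[Lemma 3.3]{TW},
\begin{align}
1>\lambda_1>\lambda_3>-\lambda_2>0\qquad\text{for }r>0\,. \label{TWineq}
\end{align}
The expansions \cite[(2.4)]{TW} give
\begin{align}
\lambda_1-\lambda_3=1+\CO(r)\,,\qquad\lambda_2+\lambda_3=\frac{r^2}{m^2}+\CO(r^3)\,. \label{TWexp}
\end{align}
The next lemma is a version of \cite[Proposition 4.1]{TW2} with a parameter.

\begin{lem}\label{lem_compact}
Let $U\subset M_0$ be open, and let $K\subset U$ be a compact neighborhood of $\Sigma$. Let $g_\zeta$ be a smooth family of metrics on $U$ such that $g_0$ is the Atiyah--Hitchin metric. For small $\zeta$, there are an embedded $g_\zeta$-minimal sphere $\Sigma_\zeta$ and a smooth function $\rho_\zeta\geq0$ on $U$ with the following properties.
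\begin{enumerate}
\item They depend smoothly on $\zeta$, with $\Sigma_0=\Sigma$ and $\rho_0=r^2/2$.
\item On a fixed neighborhood of $\Sigma$, $2\rho_\zeta$ is the squared $g_\zeta$-distance to $\Sigma_\zeta$.
\item Over $K$ we have $\tr_L\Hess_{g_\zeta}\rho_\zeta\geq0$, with equality only if $L$ is a tangent plane of $\Sigma_\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
The Jacobi operator is invertible, so the implicit function theorem provides $\Sigma_\zeta$. After pulling back by a smooth family of diffeomorphisms supported near $\Sigma$, we may assume that $\Sigma_\zeta=\Sigma$. Define $\rho_\zeta$ by patching half the squared $g_\zeta$-distance to $\Sigma$ with $r^2/2$, using a fixed cut-off function. Only (3) needs proof.

Regard $\Phi_\zeta(L)=\tr_L\Hess_{g_\zeta}\rho_\zeta$ as a function on the Grassmann bundle of $2$-planes. Let $\hat\Sigma$ be the compact submanifold formed by the tangent planes of $\Sigma$. At a point of $\Sigma$, the Hessian of $\rho_\zeta$ is the orthogonal projection onto the normal plane. So $\Phi_\zeta$ is non-negative over $\Sigma$ and vanishes on $\hat\Sigma$. Next, parallel transport a tangent plane of $\Sigma$ for a distance $s$ along the normal geodesic with unit velocity $V$. On the resulting plane, $\Phi_\zeta=-s\ip{H}{V}+\CO(s^2)$, where the mean curvature vector $H$ is zero. Hence $\Phi_\zeta$ and $\dd\Phi_\zeta$ vanish along $\hat\Sigma$, for every small $\zeta$.

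For $\zeta=0$ and $r>0$, we have $\Phi_0(L)=\sum_i\lambda_i\theta_i$. Here $\theta_i\in[0,1]$ is the squared length of the projection to $L$ of the $i$-th unit eigenvector, and $\sum_i\theta_i=2$. By \eqref{TWineq},
\[
\Phi_0(L)\geq(\lambda_2+\lambda_3)+(\lambda_1-\lambda_3)(\theta_0+\theta_1)\,.
\]
Together with \eqref{TWexp}, this shows that $\Phi_0>0$ off $\hat\Sigma$. Near $\hat\Sigma$, the function $r^2+\theta_0+\theta_1$ is comparable to the squared distance to $\hat\Sigma$. So the Hessian of $\Phi_0$ is positive definite transversally to $\hat\Sigma$. By Taylor's theorem, there is a neighborhood $W$ of $\hat\Sigma$, independent of $\zeta$, such that $\Phi_\zeta>0$ on $W\setminus\hat\Sigma$ for all small $\zeta$. The planes over $K$ that are not in $W$ form a compact set, and there $\Phi_\zeta>0$ by continuity.
\end{proof}

\subsection{Uniqueness and calibration}

The two barriers can now be joined. The last step of the proof is the argument of \cite[Theorem 3.7]{TW} in integrated form.

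\begin{thm}\label{thm_unique}
There is an $\varepsilon>0$ such that, for $0\leq\zeta<\varepsilon$, the manifold $M_\zeta$ contains an embedded minimal sphere $\Sigma_\zeta$ with the following property. Every compactly supported stationary $2$-varifold in $M_\zeta$ is a constant multiple of $\Sigma_\zeta$. In particular, every closed minimal surface in $M_\zeta$, possibly immersed, branched or non-orientable, has image $\Sigma_\zeta$. Every compactly supported stationary $3$-varifold in $M_\zeta$ is zero.
\end{thm}

\begin{proof}
Take $F_0$ from Proposition \ref{prop_infty} with $Z=1$, enlarged so that $F_0>F|_\Sigma$. In $M_0$, let $U=\{F<F_0+4\}$ and $K=\{F\leq F_0+3\}$. Lift $\partial/\partial\zeta$ to a vector field on $\bigcup_\zeta M_\zeta$. Since $F$ is proper, for small $\zeta$ its flow embeds $U$ in $M_\zeta$, and the image of $K$ contains $M_\zeta\cap\{F\leq F_0+2\}$. Apply Lemma \ref{lem_compact} to the pulled-back metrics. We obtain $\Sigma_\zeta\subset\{F<F_0\}$, and a function $\rho_\zeta$ on a neighborhood of $\{F\leq F_0+2\}$ in $M_\zeta$.

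Let $\chi\geq0$ be a cut-off function which equals $1$ on $(-\infty,F_0+1]$ and $0$ on $[F_0+2,\infty)$. With $E$ as in \eqref{defE}, put
\[
\Psi=\chi(F)\,\rho_\zeta+\Lambda E\,.
\]
On the compact set $\{F_0+1\leq F\leq F_0+2\}$, the function $E$ is two-convex and has no critical point. Choose the constant $\Lambda>0$ so large that the same holds there for $\Psi$. On $\{F\leq F_0+1\}$ we have $\Psi=\rho_\zeta+\Lambda E$, and on $\{F\geq F_0+2\}$ we have $\Psi=\Lambda E$. Hence
\begin{align}
\tr_L\Hess\Psi\geq0\qquad\text{on all of }M_\zeta\,, \label{global}
\end{align}
with equality only for the tangent planes of $\Sigma_\zeta$.

If $V$ is a compactly supported stationary $2$-varifold, its first variation along $\nabla\Psi$ gives $\int\tr_L\Hess\Psi\,\dd V=0$. So $V$ is concentrated on the tangent planes of $\Sigma_\zeta$. Its weight measure then annihilates the divergence of every vector field on $\Sigma_\zeta$, and is therefore a constant multiple of the area measure.

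Along $\Sigma_\zeta$ the eigenvalues of $\Hess\Psi$ are $0,0,1,1$, and elsewhere $\Psi$ is two-convex. So $\Hess\Psi$ has positive trace on every $3$-plane, and the same first variation proves the last assertion.
\end{proof}

The following corollary extends \cite[Proposition 3.4]{TW}.

\begin{cor}\label{cor_cal}
For small $\zeta$, there is a smooth retraction $\Pi:M_\zeta\to\Sigma_\zeta$ which does not increase the area of any $2$-plane. Hence $\Sigma_\zeta$ is calibrated, and it minimizes area in its homology class both over $\BZ$ and over $\BZ/2$.
\end{cor}

\begin{proof}
On $M_0$, the function $F$ depends only on $r$. It starts below $F_0$ and has no critical point on $\{F\geq F_0\}$, so $\dd F/\dd r>0$ there. For small $\zeta$ it follows that $\ip{\nabla\rho_\zeta}{\nabla F}>0$ on $\{F_0\leq F\leq F_0+1\}$. By Lemma \ref{lem_compact} (1) and (2), $\dd\rho_\zeta\neq0$ on $\{F\leq F_0\}\setminus\Sigma_\zeta$. Thus $\Psi$ is a proper Morse--Bott function whose only critical set is its minimum $\Sigma_\zeta$.

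Let $\varphi_s$ be the flow of $-\nabla\Psi$. By the stable manifold theorem for Morse--Bott functions \cite[Appendix A]{AB}, $\Pi=\lim_{s\to\infty}\varphi_s$ is a smooth retraction onto $\Sigma_\zeta$. Along $\Sigma_\zeta$, its differential is the orthogonal projection. By \eqref{global}, $\varphi_s$ does not increase areas for $s\geq0$. Letting $s\to\infty$ in $\Pi=\Pi\circ\varphi_s$ shows that $\Pi$ does not either. The calibration is $\Pi^*\mathrm{dvol}_{\Sigma_\zeta}$. Any cycle homologous to $\Sigma_\zeta$, over $\BZ$ or $\BZ/2$, is pushed forward by $\Pi$ to $\Sigma_\zeta$.
\end{proof}

\section{Minimal surfaces for large deformations}

\subsection{Invariant minimal surfaces}

Now let $\zeta\geq0$ be arbitrary. Following Hsiang and Lawson \cite{HL}, we look for circle-invariant minimal surfaces as geodesics of a weighted metric. For a curve $\gamma$ in $M_\zeta$, put
\[
\ell(\gamma)=\int|X|\,|\gamma'|\,,
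\]
and let $\hat d$ be the associated distance. It is circle-invariant. It induces the usual topology, because $X$ vanishes only at $p_\pm$. By Lemma \ref{lem_circle} (3),
\begin{align}
\hat d(p_-,p_+)\geq2\zeta\,. \label{lower}
\end{align}

\begin{lem}\label{lem_disk}
Let $Q$ be either $\{p_+\}$ or $P_+$. There is a curve $\gamma$ from $p_-$ to $Q$ with $\ell(\gamma)=\hat d(p_-,Q)$. With its terminal point removed, $\gamma$ sweeps out an embedded open minimal disk of area $2\pi\ell(\gamma)$ under the circle action. The disk meets $P_+\cup P_-$ only at $p_-$, and does so transversally.
\end{lem}

\begin{proof}
\emph{Existence.} Take $F_0$ and $E$ as in Proposition \ref{prop_infty} and \eqref{defE}, with $Z>\zeta$. Consider a piecewise smooth curve $\gamma$ from $p_-$ to $Q$; we may assume that its interior avoids $p_\pm$. The flow of $-\nabla E$ commutes with the circle action, so it preserves $X$, $p_\pm$ and $P_+$. It does not increase areas, so it does not increase $\int|X\wedge\gamma'|\leq\ell(\gamma)$. After finite time it carries the curve into the compact set $\{F\leq F_0+1\}$. Now move each point of the curve along its orbit, so that the curve becomes orthogonal to $X$. The integral $\int|X\wedge\gamma'|$ is unchanged, and it equals $\ell$ of the new curve. Hence there is a minimizing sequence inside a compact set. The Arzel\`a--Ascoli theorem and the lower semicontinuity of length give a minimizer $\gamma$.

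\emph{The punctured disk.} By minimality, the interior of $\gamma$ avoids $p_\pm$. It is a geodesic of $|X|^2g$, where $g$ is the metric of $M_\zeta$. The quantity $|X|^2\ip{X}{\gamma'}$ is constant along this geodesic, and tends to $0$ at $p_-$. So $\gamma'\perp X$.

Suppose that $\iota$ fixes an interior point of $\gamma$. Applying $\iota$ to the part of $\gamma$ beyond this point produces another minimizer, which cannot have a corner. So $\dd\iota$ fixes $\gamma'$, and $\iota$ fixes all of $\gamma$. This is impossible, because $\gamma$ joins $P_-$ to $P_+$. Thus the interior points have trivial stabilizers. They lie on distinct orbits, because $\hat d(p_-,\cdot)$ is an invariant function.

Parametrize $\gamma$ by $s$ so that $|\gamma'|=|X|$. The geodesic equation becomes
\[
\nabla_{\gamma'}\gamma'=\tfrac12\nabla|X|^2=-\nabla_XX\,.
\]
Hence $u(s,\theta)=e^{i\theta}\cdot\gamma(s)$ is an injective conformal harmonic immersion, of area $2\pi\ell(\gamma)$. Near $p_-$, $|X|$ is at most a constant times the $g$-distance to $p_-$, so $s\to-\infty$ there. In the coordinate $z=e^{s+i\theta}$, the map $u$ has finite energy near $z=0$. It extends smoothly, with $u(0)=p_-$, by the removable singularity theorem \cite[Theorem 3.6]{SU}.

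\emph{The center.} Take normal coordinates $(\xi,\xi')\in\BC^2$ at $p_-$ in which the circle acts with weights $(1,2)$. Then $P_-=\{\xi=0\}$. This surface is totally geodesic, so the harmonic map equation gives $|\Delta\xi|\leq C(|\xi|+|\nabla\xi|)$ along $u$. Also, $\xi\neq0$ for small $z\neq0$. By the Hartman--Wintner theorem (\cite{HW}; see also \cite[section 1]{MWh}), $\xi$ vanishes to finite order at $z=0$, and its leading term is a homogeneous harmonic polynomial. Since $\xi(e^{i\theta}z)=e^{i\theta}\xi(z)$, that polynomial is a non-zero multiple of $z$. So $u$ is an immersion at $z=0$, transverse to $P_-$.
\end{proof}

\begin{thm}\label{thm_sphere}
For every $\zeta\geq0$, the manifold $M_\zeta$ contains an embedded, circle-invariant minimal sphere which generates $H_2(M_\zeta;\BZ)$. Its area is at least $4\pi\zeta$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem_disk} with $Q=\{p_+\}$. The argument at $p_-$ applies equally at $p_+$, so the disk closes up to an embedded minimal sphere. It meets the properly embedded oriented surface $P_-$ once, transversally. Its class is therefore primitive in $H_2(M_\zeta;\BZ)\cong\BZ$. The area bound is \eqref{lower}.
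\end{proof}

For $\zeta<\varepsilon$, this sphere is $\Sigma_\zeta$ by Theorem \ref{thm_unique}.

\subsection{A minimal projective plane}

For large $\zeta$, the point $p_+$ is not the point of $P_+$ nearest to $p_-$. To see this we use the solutions with $k=0$, for which everything can be computed with trigonometric functions.

\begin{lem}\label{lem_short}
If $\zeta\geq17/4$, then $\hat d(p_-,P_+)<\min\{2\zeta,\pi^2\}$.
\end{lem}

\begin{proof}
\emph{A comparison curve.} For $s\in[0,\pi/2]$, define $D=D(s)\in(\pi/2,\pi)$ by
\begin{align}
D^2=\zeta^2\big(\cos^2s\,\tan^2D+\sin^2s\,\sin^2D\big)\,. \label{Ds}
\end{align}
The right hand side is decreasing in $D$, and $\zeta>\pi/2$. So there is exactly one solution, and it is smooth in $s$. Let $f_1=D\cot Dt$ and $f_2=f_3=D/\sin Dt$. Put $T_0=0$ and
\begin{gather*}
T_1=\cos s\,f_1e_1-\sin s\,f_2e_2\,,\qquad T_2=\sin s\,f_1e_1+\cos s\,f_2e_2\,,\qquad T_3=f_2e_3\,,\\
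n=\Big(\frac{\zeta\cos s}{f_1(1)}\,,\ -\frac{\zeta\sin s}{f_2(1)}\,,\ 0\Big)\,.
\end{gather*}
By \eqref{Ds}, $n$ is a unit vector, and clearly $\nu=(\zeta,0,0)$. After a gauge transformation which restores the residues and the fixed vector, these data define a smooth curve $\gamma(s)$ in $M_\zeta$. At $s=0$ we have $n=-e_1$ and $T_1=-f_1n$, so $\gamma(0)=p_-$. At $s=\pi/2$ we have $n=-e_2$ and $T_1=f_2n$, so $\gamma(\pi/2)\in P_+$.

The gauge-invariant matrix $G_{jl}=\ip{T_j(1)}{T_l(1)}$ equals
\[
G=f_2(1)^2\,\mathrm{Id}-D^2\,\bu\otimes\bu\,,\qquad\bu=(\cos s,\sin s,0)\,.
\]
Fix $s\in(0,\pi/2)$, and rotate to the frame $\bu$, $\dd\bu/\dd s$, $(0,0,1)$, in which $T$ is in normal form. In this frame, the variations of $G$ along $\gamma'$ and along $X$ both satisfy
\begin{align}
\delta G_{22}=\delta G_{33}\,,\qquad\delta G_{23}=0\,. \label{axial}
\end{align}
Moreover,
\begin{align}
\big(|\delta G_{12}|,|\delta G_{31}|\big)=\begin{cases}(D^2,\,0)&\text{along }\gamma'\,,\\ (0,\,D^2\sin s)&\text{along }X\,.\end{cases} \label{offdiag}
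\end{align}

\emph{Its length.} For any horizontal vector, at $t=1$,
\begin{align}
\delta G_{11}=2\re(f_1y_1)\,,\qquad\delta G_{12}=\ip{f_1y_1-f_2y_2}{\bi_3}\,, \label{dG}
\end{align}
and cyclically. Let $\tau(t)=2\int_0^tf_2^{-2}$ and $\kappa=1-\tau f_1f_2^2$, so that $\dot\kappa=\tau f_2^4-2f_1\kappa$. Differentiation shows that the square-integrable solutions of \eqref{lin} are (compare \cite{D1})
\[
y_1=-\tau f_2^2\,\alpha\,,\qquad f_2y_2=\kappa\alpha+\beta\,,\qquad f_2y_3=\kappa\alpha-\beta\qquad(\alpha,\beta\in\BH)\,,
\]
and that $\sum_l|y_l|^2$ is the derivative of $\tau(\kappa|\alpha|^2+|\beta|^2)$. From now on, all functions are evaluated at $t=1$. There $f_1<0$, so $\kappa>1$. The condition \eqref{bc} becomes
\[
\beta=-\alpha\,(\kappa+\varrho\,\bi_3)\,,\qquad\text{where }\varrho=\tau f_2^3\,n_1/n_2\,.
\]
With $\sigma=\kappa/(\kappa^2+\varrho^2)\in(0,1/\kappa]$, we obtain
\[
\alpha=-\sigma\beta+\frac{\varrho}{\kappa^2+\varrho^2}\,\beta\,\bi_3\qquad\text{and}\qquad\|Y\|^2=\tau(1+\sigma)|\beta|^2\,.
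\]
By \eqref{dG}, the condition \eqref{axial} means that $\beta=\beta_2\bi_2+\beta_3\bi_3$ with $\beta_2,\beta_3\in\BR$. In that case, since $f_1y_1=(\kappa-1)\alpha$,
\begin{align*}
\delta G_{12}&=-\ip{\alpha+\beta}{\bi_3}=-(1-\sigma)\beta_3\,,&
\delta G_{31}&=\ip{\alpha-\beta}{\bi_2}=-(1+\sigma)\beta_2\,.
\end{align*}
Comparing with \eqref{offdiag}, and using $\tau=(D-\sin D\cos D)/D^3$, we find
\[
|X|\,|\gamma'|=\frac{\tau D^4\sin s}{1-\sigma}\leq\frac{\kappa\,\tau D^4\sin s}{\kappa-1}=D^4\Big(\tau+\frac1{|f_1|f_2^2}\Big)\sin s=D(D-\tan D)\sin s\,.
\]

\emph{The numerical bound.} Put $x=\pi-D$ and
\[
J=D(D-\tan D)=(\pi-x)(\pi+\tan x-x)\,.
\]
Since $\int_0^{\pi/2}\sin s\,\dd s=1$, it suffices to show that $J<\min\{2\zeta,\pi^2\}$ for every $s$. By \eqref{Ds},
\[
\zeta\sin x\leq\pi-x\leq\zeta\tan x\,.
\]
As $\frac{17}4\sin0.64+0.64>3.17>\pi$, the first inequality forces $x<0.64$. Therefore $\tan x-x<\min\{x,\,0.105\}$, and $J<\pi^2$. If $x\geq0.55$, then
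\[
J\leq(\pi-0.55)(\pi+0.105)<8.42<2\zeta\,.
\]
If $x\leq0.55$, then $\tan x<0.614$ and $\tan x-x<0.064$, so the second inequality gives
\[
J\leq0.614\,(\pi+0.064)\,\zeta<2\zeta\,.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_rp2}
For every $\zeta\geq17/4$, the manifold $M_\zeta$ contains an embedded minimal $\BR\mathbb{P}^2$ of area less than $\min\{4\pi\zeta,2\pi^3\}$. It is homologous over $\BZ/2$ to the sphere of Theorem \ref{thm_sphere}. Thus that sphere is not the only compact minimal surface, and it does not minimize area over $\BZ/2$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem_disk} with $Q=P_+$. By \eqref{lower} and Lemma \ref{lem_short}, the terminal point $\gamma(s_0)$ is not $p_+$. So $|X|^2g$ is a smooth metric near it, and the minimizer meets $P_+$ orthogonally. Since $\dd\iota=-1$ on the normal bundle of $P_+$, the geodesic continues as $\gamma(s_0+s)=\iota\gamma(s_0-s)$, and returns to $p_-$. The map $u$ thus extends to a minimal immersion of $S^2$ with
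\[
u(s_0+s,\theta)=u(s_0-s,\theta+\pi)\,.
\]
It descends to an immersion of $\BR\mathbb{P}^2$. This immersion is injective, because the open disk is embedded and misses $P_+$, and the stabilizer of $\gamma(s_0)$ is $\{1,\iota\}$. Its area is $2\pi\hat d(p_-,P_+)$. It meets $P_-$ once, transversally, so it represents the non-zero element of $H_2(M_\zeta;\BZ/2)\cong\BZ/2$.
\end{proof}

We end with a few remarks.
\begin{enumerate}
\item The map $u$ in the last proof is a null-homologous minimal immersion of $S^2$. So for $\zeta\geq17/4$, uniqueness fails even among immersed minimal spheres.

\item The gluing construction of Schroers and Singer \cite{SS} describes ALF spaces of type $D_1$ as the $D_0$ manifold with a distant Taub--NUT center. The $D_0$ manifold contains a strongly stable minimal $\BR\mathbb{P}^2$, by the last remark of \cite{TW}. Together with the perturbation argument of \cite{Fo,Zhu}, this suggests a minimal $\BR\mathbb{P}^2$ for very large $\zeta$, and it motivated Theorem \ref{thm_rp2}. The proof above uses no gluing, and gives an explicit range.

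\item The constant $\varepsilon$ in Theorem \ref{thm_unique} is not computed, and $17/4$ is not claimed to be optimal. We do not know where between them uniqueness first fails. We also do not know whether the \emph{embedded} minimal sphere is unique for every $\zeta$.
\end{enumerate}

\end{document}
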